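\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}[1]{\left\langle#1\right\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ann}{ann}

\title{A Short Proof that Minimal Reversible\\ Nonsymmetric Rings Have Order 256}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szabo answered a question of Marks by proving that the smallest reversible nonsymmetric rings have 256 elements. This work gives a short, self-contained proof of that theorem. Three observations about a triple with $abc=0$ and $bac\neq0$ replace the enumeration of radical layers and the calculations with coefficients. Brief verifications of a duo and a nonduo example of order 256 are also given.
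\end{abstract}
\noindent keywords: finite rings, local rings, reversible rings, symmetric rings, minimal rings

\section{Introduction and Overview}
Following Cohn \cite{cohn}, a ring is called \emph{reversible} when $ab=0$ always forces $ba=0$. Lambek \cite{lambek} had earlier considered \emph{symmetric} rings, in which $abc=0$ always forces $bac=0$. Taking $c=1$ shows that a symmetric ring with identity is reversible. Marks proved that the converse fails for the group algebra $\F_2Q_8$, which has 256 elements, and asked whether it fails for any smaller ring (see \cite{marks02,marks03}). In \cite{szabo}, Szabo showed that it does not. The aim of this paper is a simpler proof of his theorem.

Szabo reduces to a local ring with radical $J$ and lists the possible sequences of dimensions $d_i=\dim J^i/J^{i+1}$. He eliminates them with four propositions, each proved by expanding products in chosen generators and working with the coefficients. In \cite{grau_oller}, Grau Ribas and Oller-Marc\'en use his theorem and a computer search to find all 186 reversible nonsymmetric rings of order 256. They also report that Moore and Szabo have determined, for every prime $p$, the least power of $p$ that is the order of a reversible nonsymmetric ring. We have not seen the proof of Moore and Szabo, so our comparisons are with \cite{szabo}.

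The proof given here starts from $abc=0\neq bac$ in a local reversible ring and has three steps.
\begin{enumerate}
\item Passing to the quotient by the annihilator of $c$ shows that $d_1,d_2\geq2$. Below order 256 the residue field must then be $\F_2$, and either $d_3=1$ or the sequence is $(2,2,2)$.
\item If $d_3=1$, then $J^2$ is central. The commutators $bc-cb$, $ca-ac$, $ab-ba$ then act as a dual basis to $a,b,c$, which forces at least 256 elements.
\item The sequence $(2,2,2)$ is excluded by counting the kernel and image of multiplication by $c$.
\end{enumerate}

Several ingredients come from \cite{szabo}. These are the reduction to local rings, the use of the $d_i$ and of cyclic shifts, the remark that two shifts lying in a group of order two are equal, and the device of making all generators but one annihilate a power of $J$. The statement proved in the third step is part of \cite[Proposition 3.3]{szabo}, and its proof begins as it does there. The simplification comes from the quotient in the first step, the uniform treatment of $d_3=1$ in the second, and the count in the third. No result of the papers above is assumed in the proof.

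Section \ref{sect_prelim} collects two standard lemmas, Section \ref{sect_main} proves the theorem, and Section \ref{sect_examples} supplies rings that attain the bound.

\section{Preliminaries}
\label{sect_prelim}
All rings have an identity $1\neq0$. For $t$ in a ring $R$, put $\ann(t)=\{r\in R:tr=0\}$.

Let $R$ be a finite local ring with Jacobson radical $J$, and put $q=|R/J|$. Recall that $J$ is nilpotent and consists of the nonunits. Let $d_i$ be the dimension of $J^i/J^{i+1}$ as a right vector space over $R/J$, so that
\[
|R|=q^{1+d_1+d_2+\cdots}.
\]
By Nakayama's lemma, $d_i=0$ only if $J^i=0$, and if $d_i=1$ then every element of $J^i\setminus J^{i+1}$ generates $J^i$ as a right ideal.

\begin{lemma}
\label{lemma_chain}
Let $R$ be a finite local ring with $d_k\leq1$ for some $k\geq1$.
\begin{enumerate}
\item[(i)] Every right ideal contained in $J^k$ is principal and is a power of $J$.
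\item[(ii)] If $t\neq0$ and $tJ\subseteq J^k$, then $J=xR+\ann(t)$ for some $x\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $J^k\neq0$. Choose $y\in J$ and $z\in J^{k-1}$ with $yz\notin J^{k+1}$, where $J^0=R$. Then $J^k=yzR$, so $J^k=yJ^{k-1}$. For $n\geq k$, left multiplication by $y$ therefore maps $J^n/J^{n+1}$ onto $J^{n+1}/J^{n+2}$, and by induction $d_n\leq1$. Given a nonzero right ideal $I\subseteq J^k$, take the largest $n$ with $I\subseteq J^n$. Any $s\in I\setminus J^{n+1}$ satisfies $sR=J^n$, so $I=sR=J^n$.

(ii) By (i), $tJ=txR$ for some $x\in J$, and so $J\subseteq xR+\ann(t)$. The reverse inclusion holds because $\ann(t)$ contains no unit.
\end{proof}

In a reversible ring, a product $r_1r_2\cdots r_n$ is zero if and only if its cyclic shift $r_2\cdots r_nr_1$ is zero. Also, $\ann(t)$ equals the left annihilator of $t$, so it is a two-sided ideal. In particular, $tr=0$ implies $tRr=0$.

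Call $(a,b,c)$ a \emph{witness} if $abc=0$ and $bac\neq0$. In a reversible ring, cyclic shifts show that $(b,c,a)$ and $(c,a,b)$ are then witnesses too.

\begin{lemma}
\label{lemma_local}
A finite reversible nonsymmetric ring has a direct factor which is local, reversible and nonsymmetric.
\end{lemma}
\begin{proof}
For an idempotent $e$ of the ring $R$, the equations $e(1-e)=0=(1-e)e$ give $eR(1-e)=0=(1-e)Re$, so $e$ is central. Thus $R$ is a direct product of reversible rings whose only idempotents are $0$ and $1$. In such a factor every element has an idempotent power, and so is a unit or nilpotent. Hence the factors are local. They are not all symmetric, since their product is not.
\end{proof}

\section{The Order of a Minimal Reversible Nonsymmetric Ring}
\label{sect_main}
\begin{theorem}[Szabo \cite{szabo}]
\label{theo_main}
Every reversible ring with fewer than 256 elements is symmetric, and some reversible ring with 256 elements is not.
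\end{theorem}

The theorem will follow from three propositions. In all three, $R$ is a finite local reversible ring with a witness $(a,b,c)$. If $c$ were a unit, we would have $ab=0$, then $ba=0$, then $bac=0$. So $c\in J$, and shifting the witness gives $a,b\in J$. In particular $J^3\neq0$, that is, $d_3\geq1$.

\begin{proposition}
\label{prop_22}
Both $d_1$ and $d_2$ are at least $2$.
\end{proposition}
\begin{proof}
Suppose not. Since $cJ\subseteq J^2\subseteq J$, Lemma \ref{lemma_chain}(ii) gives $J=xR+\ann(c)$ for some $x\in J$. So the radical $\bar J$ of the local ring $\bar R=R/\ann(c)$ is a principal right ideal, and Lemma \ref{lemma_chain}(i) applies to $\bar R$ with $k=1$. Write $\bar a\bar R=\bar J^i$ and $\bar b\bar R=\bar J^j$. Then
\[
\bar a\bar b\bar R=\bar a\bar J^j=\bar J^{i+j}=\bar b\bar J^i=\bar b\bar a\bar R.
\]
This is impossible, because $ab\in\ann(c)$ and $ba\notin\ann(c)$.
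\end{proof}

The next proposition treats $d_3=1$, whatever the nilpotency index of $J$.

\begin{proposition}
\label{prop_central}
If $q=2$ and $d_3=1$, then $|J/J^2|\geq8$ and $|J^2|\geq16$.
\end{proposition}
\begin{proof}
Let $N=\{n\in J^3:nJ=0\}$. This right ideal contains the last nonzero power of $J$, is principal by Lemma \ref{lemma_chain}(i), and is annihilated by $J$. Hence $|N|=2$. We first show that
\begin{equation}
\label{eq_shift}
uvw=vwu\qquad\text{for all }u,v,w\in J.
\end{equation}

By Lemma \ref{lemma_chain}, we can write $J^3=tR$ and $J=xR+K$, where $x\in J$ and $K=\ann(t)$. Note that $J^3K=tRK=0$. Since $q=2$, we have $R=\Z1+xR+K$. Substituting this equation into itself repeatedly and using the nilpotency of $x$ gives $R=\Z[x]+K$, where $\Z[x]$ is the commutative subring generated by $x$. Thus $J=(J\cap\Z[x])+K$.

Both sides of \eqref{eq_shift} are additive in each variable, and they agree on $\Z[x]$. So we may assume that one of $u,v,w$ is in $K$. For any $z\in J$, each of $uvwz$ and $vwuz$ then has a cyclic shift in $J^3K=0$. Hence $uvw$ and $vwu$ lie in $N$. They are both zero or both nonzero, and $|N|=2$, so they are equal. This proves \eqref{eq_shift}, which says that elements of $J^2$ commute with elements of $J$.

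Now \eqref{eq_shift} gives $aba=baa$, $abb=bab$, and $abw=bwa=baw$ for $w\in J^2$. So $ab-ba$ annihilates $a$, $b$ and $J^2$, while $(ab-ba)c=-bac\neq0$. Put
\[
(a_1,a_2,a_3)=(a,b,c),\qquad(p_1,p_2,p_3)=(bc-cb,\;ca-ac,\;ab-ba).
\]
Applying the same reasoning to the shifted witnesses, we get
\[
p_iJ^2=0,\qquad p_ia_i\neq0,\qquad p_ia_j=0\quad(i\neq j).
\]
Left multiplication by the $p_i$ shows that $a_1,a_2,a_3$ are linearly independent modulo $J^2$, so $|J/J^2|\geq8$. Right multiplication by the $a_j$ shows that the eight sums of subsets of $\{p_1,p_2,p_3\}$ lie in different cosets of $N$, so $|J^2|\geq8|N|=16$.
\end{proof}

The last proposition excludes the sequence $(2,2,2)$.

\begin{proposition}
\label{prop_222}
If $q=2$, $d_1=2$ and $J^4=0$, then $d_2\geq3$.
\end{proposition}
\begin{proof}
A product of three elements of $J$ depends only on their classes modulo $J^2$. The classes of $a,b,c$ are nonzero since $bac\neq0$. They are distinct since $abc\neq bac$, $bca\neq cba$ and $cab\neq acb$. As $J/J^2\cong\F_2^2$, it follows that $a\equiv b+c$ modulo $J^2$. Therefore
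\[
0=bca=bcb+bc^2\qquad\text{and}\qquad 0\neq bac=b^2c+bc^2.
\]
By the first relation and a cyclic shift, $b^2c$ and $bc^2$ are both zero or both nonzero. By the second, both are nonzero. For the witness $(c,a,b)$ this conclusion gives $ab^2\neq0$, so $ab\notin J^3$.

Right multiplication by $c$ induces an additive map $J^2/J^3\to J^3$. Its kernel contains the nonzero class of $ab$, and its image contains the three distinct elements $0$, $bc^2$ and $bac$. Hence $2^{d_2}\geq2\cdot3$, and $d_2\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Suppose $R$ is reversible and nonsymmetric with $|R|<256$. By Lemma \ref{lemma_local} we may assume $R$ is local. We have $d_3\geq1$, and $d_1,d_2\geq2$ by Proposition \ref{prop_22}, so $q^6\leq|R|<256$. Thus $q=2$ and $d_1+d_2+\cdots\leq6$.

If $d_3=1$, Proposition \ref{prop_central} gives $|R|\geq2\cdot8\cdot16=256$, a contradiction. If $d_3\geq2$, then $d_1=d_2=d_3=2$ and $J^4=0$, contrary to Proposition \ref{prop_222}. This proves the first assertion. The second is proved in Example \ref{ex_duo}.
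\end{proof}

\section{Examples of Order 256}
\label{sect_examples}
Both rings in this section are known, but describing them over $\F_4=\{0,1,\omega,\omega^2\}$ makes reversibility easy to check. Only the first is needed for Theorem \ref{theo_main}. Recall that a ring is right (left) \emph{duo} if its right (left) ideals are all two-sided.

\begin{example}
\label{ex_duo}
Let $A=\F_4[t;\sigma]$ be the skew polynomial ring in which $t\alpha=\sigma(\alpha)t$, where $\sigma(\alpha)=\alpha^2$. The subring $B=\F_2+tA$ has the ideal $I=\F_2t^4+t^5A$, and $R=B/I$ has order $2\cdot4^3\cdot2=256$.

Let $f,g\in B$ be nonzero, with lowest terms $\alpha t^i$ and $\beta t^j$. The lowest terms of $fg$ and $gf$ are
\[
\alpha\sigma^i(\beta)t^{i+j}\qquad\text{and}\qquad\beta\sigma^j(\alpha)t^{i+j}.
\]
If $i+j<4$ then neither product is in $I$, and if $i+j>4$ then both are. If $i+j=4$ then $\sigma^i=\sigma^j$, and this automorphism carries one coefficient to the other. So one coefficient is in $\F_2$ exactly when the other is. In every case $fg\in I$ if and only if $gf\in I$, and $R$ is reversible. (A similar argument with lowest terms appears in \cite[Lemma 4.1]{grau}.) The ring is not symmetric, because
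\[
t\cdot\omega t\cdot\omega t^2=t^4\in I\qquad\text{and}\qquad\omega t\cdot t\cdot\omega t^2=\omega^2t^4\notin I.
\]

For $f$ as above we have $fB+I=\F_2f+t^{i+1}A+I=Bf+I$, so $R$ is right and left duo. With generators $t$ and $\omega t$, it is ring 1 in the tables of \cite{grau_oller}, the associated graded ring of $\F_2Q_8$.
\end{example}

\begin{example}
\label{ex_nonduo}
The $\F_4$-algebra $\F_4\id{x,y}/\id{x^3,\,y^2,\,yx-\omega xy}$ has basis $1,x,y,x^2,xy,x^2y$. For $u=\omega x+\omega^2y$ and $v=x+y$ we find
\[
u^2=\omega^2x^2+\omega^2xy,\quad uv=\omega x^2+\omega^2xy,\quad v^2=x^2+\omega^2xy,\quad vu=\omega x^2.
\]
So $u$ and $v$ generate the local subring
\[
R=\F_2\oplus(\F_2u+\F_2v)\oplus(\F_4x^2+\F_2\omega^2xy)\oplus\F_4x^2y
\]
of order $2\cdot4\cdot8\cdot4=256$.

Let $f,g\in R$ be nonunits. If both have nonzero linear parts, then $fg$ and $gf$ have nonzero $x^2$ terms. If $g$, say, has no linear part, then checking on monomials gives $gf=\omega fg$. Hence $R$ is reversible. It is not symmetric, since $uv(u+v)=0$ and $vu(u+v)=\omega^2x^2y$. The homogeneous elements of degree two in $vR$, and likewise in $Ru$, are $0,u^2,v^2,vu$. So neither $vR$ nor $Ru$ contains $uv$, and $R$ is neither right nor left duo. The elements $u,v$ satisfy the relations of \cite[Example 4.1]{szabo}, so this is Szabo's nonduo ring.
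\end{example}

We end with a question from \cite{szabo}: can the radical of a minimal reversible nonsymmetric ring have nilpotency index 6? The computer classification in \cite{grau_oller} shows that it cannot, and Section \ref{sect_main} gives the same answer by hand. Such a ring would be local by Lemma \ref{lemma_local}. Proposition \ref{prop_22} would then force $q=2$ and $(d_1,\dots,d_5)=(2,2,1,1,1)$, which Proposition \ref{prop_central} forbids.

\end{document}
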